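# A Clausius Relation with an Optimal Error Bound for Quantum Systems Arbitrarily Far from Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finite quantum systems obeying a Markovian master equation with local detailed balance, we ask how far the excess entropy production between nonequilibrium steady states (NESSs) can differ from a change of entropy. The geometrical expression of Yuge, Sagawa, Sugita and Hayakawa is known to give a Clausius equality up to an unspecified term of second order in the bias. We find this term exactly, at any bias, and show that it is generated by a positive operator whose steady average is the dissipation rate. If the NESS commutes with the Hamiltonian, the violation of the Clausius equality is at most the dissipation per relaxation time, integrated over the statistical length of the path. The prefactor is 1 in every dimension, and no choice of entropy can lower it. We obtain related bounds for time-reversal symmetric systems with coherence and for operations of arbitrary speed. Conversely, we prove that particle transport between two reservoirs excludes an exact scalar potential under mild conditions. In a diffusive chain of quantum dots the obstruction is extensive, so the macroscopic limit does not restore a potential.

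## 1 Introduction

### 1.1 Background and Motivation

The Clausius equality $\Delta S=\beta Q$ turns entropy into a quantity measurable by calorimetry. Between NESSs the heat $Q$ diverges with the duration of the operation, and Oono and Paniconi proposed to subtract its steady part [1]. The resulting excess entropy production satisfies the extended Clausius equality

$$\langle\sigma\rangle^{\rm ex}=\Delta S_{\rm sym}+O(\epsilon^2\delta)\tag{1.1}$$

in classical [2, 3] and quantum [4] systems. Here $S_{\rm sym}$ is a symmetrized Shannon or von Neumann entropy, $\epsilon$ is the bias, and $\delta$ is the amplitude of the quasistatic operation.

At arbitrary bias one has instead the geometrical expression

$$\langle\sigma\rangle^{\rm ex}=\int_C \boldsymbol A\cdot d\boldsymbol\alpha ,\tag{1.2}$$

where $C$ is the path of the control parameters $\boldsymbol\alpha$. It is due to Sagawa and Hayakawa [5] for classical systems and to Yuge, Sagawa, Sugita and Hayakawa [6] for quantum systems. Reference [6] recovers (1.1) from (1.2) and finds path dependence numerically in a four-dot system. Nakajima and Tokura [7] extended the small-bias expansion of $\boldsymbol A$ to systems without time-reversal symmetry, for which Nakajima [8] concluded that even (1.1) fails in general. Beyen, Khodabandehlou and Maes [9] recently studied the curvature of $\boldsymbol A$ for jump processes. Other subtraction schemes give exact Clausius relations [10–12], but the quantity they subtract is not the measured steady heat.

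Three questions remain. First, (1.1) is asymptotic. It says nothing at a given finite bias, and the error of the associated finite-speed inequality is not fully controlled. Both drawbacks are stressed in Ref. [3]. Second, the absence of a potential in time-reversal symmetric systems has, to our knowledge, been shown only in particular models. Third, Ref. [6] closes by suggesting that a potential might exist for macroscopic systems. This paper addresses all three.

### 1.2 Brief Summary of the Nonperturbative Clausius Relation

Let $\rho(\boldsymbol\alpha)$ be the NESS, $S$ the von Neumann entropy, and $\Pi(\boldsymbol\alpha)$ the steady rate at which entropy is delivered to the reservoirs. Suppose that $\rho$ commutes with the Hamiltonian, as it does in the rotating wave approximation (RWA) of Ref. [6]. Our main result is

$$\bigl|\langle\sigma\rangle^{\rm ex}-\Delta S\bigr|\le\int_C \Pi\,\tau\,d\ell \tag{1.3}$$

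for every quasistatic operation. Here $\tau$ is a relaxation time and $d\ell$ measures the relative change of $\rho$ (Sec. 2.3).

No parameter is assumed small. Since $\Pi=O(\epsilon^2)$, (1.3) contains the extended Clausius equality. It also identifies the relevant small parameter as the entropy dissipated in one relaxation time. This can be small at large bias, for instance when one contact is weak. The constant 1 is optimal even for cycles, so no other state function satisfies (1.3) with a smaller constant.

The bound follows from an exact decomposition of $\boldsymbol A$, which rests on an operator inequality. Neither requires commutativity or time-reversal symmetry.

### 1.3 Organization of this Paper

Section 2 fixes the setting. Section 3.1 gives the exact decomposition and Sec. 3.2 proves (1.3). Sections 3.3 and 3.4 treat noncommuting steady states and finite speeds. Section 3.5 proves the absence of a potential. Section 4 uses quantum dots to show optimality and to answer the macroscopic question, and Sec. 5 concludes.

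## 2 Setup

### 2.1 Quantum Markovian Master Equation

We set $\hbar=k_{\rm B}=1$. The state $\eta(t)$ of a finite-dimensional system obeys $\dot\eta=\mathcal K(\boldsymbol\alpha(t))\eta$, with

$$\mathcal KY=-i[H,Y]+\mathcal DY,\qquad \mathcal DY=\sum_j\Bigl(L_jYL_j^\dagger-\tfrac12\{L_j^\dagger L_j,Y\}\Bigr).\tag{2.1}$$

Any Lamb shift is included in $H$. A dagger on a superoperator denotes the Hilbert–Schmidt adjoint. We make two assumptions.

**(A1) Local detailed balance.** Each jump $j$ delivers entropy $s_j$ to a reservoir. There is an involution $j\mapsto\bar j$ with $s_{\bar j}=-s_j$ and $L_{\bar j}=e^{-s_j/2}L_j^\dagger$.

**(A2) Irreducibility.** Only multiples of the identity commute with $H$ and all $L_j$.

The RWA generator of Ref. [6] satisfies (A1), as one sees by diagonalizing the reservoir spectral matrices and using the Kubo–Martin–Schwinger condition. Local master equations, dephasing and classical jump processes are also covered.

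By (A1) and (A2), no proper nonzero subspace is invariant under $H$ and all $L_j$. Such a semigroup has a unique steady state $\rho$, this state is positive definite, and every state converges to it [13]. The same holds for

$$\breve{\mathcal K}=+i[H,\,\cdot\,]+\mathcal D ,$$

whose steady state we call $\breve\rho$, following Ref. [7].

We speak of the *commuting case* if $[H,\rho]=0$ along the operation. Then $\breve\rho=\rho$. The RWA generator of Ref. [6] is of this type, because it commutes with $[H,\cdot\,]$ and its steady state is unique.

### 2.2 Excess Entropy Production

The entropy flux into the system is ${\rm Tr}[W\eta]$, and the steady dissipation rate is $\Pi$, where

$$W=-\sum_js_jL_j^\dagger L_j,\qquad \Pi=-{\rm Tr}[W\rho].$$

We assume that $\mathcal K$ and $W$ are $C^2$ in $\boldsymbol\alpha$, and that protocols are continuous and piecewise $C^2$. For an operation of duration $T$ starting in the NESS,

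$$\langle\sigma\rangle^{\rm ex}_T=\int_0^Tdt\,{\rm Tr}[W(\eta-\rho)].\tag{2.2}$$

This is the definition of Ref. [7], and it is the quantity computed by the counting-field equation of Ref. [6].

On traceless operators define $\mathcal R=\int_0^\infty dt\,e^{t\mathcal K}=-\mathcal K^{-1}$. When a fixed protocol is slowed down, (2.2) tends to (1.2) with

$$\boldsymbol A\cdot d\boldsymbol\alpha=-{\rm Tr}[W\mathcal R\,d\rho].\tag{2.3}$$

We recall the standard argument (cf. [14]). The operator $y=\eta-\rho+\mathcal R\dot\rho$ obeys $\dot y=\mathcal Ky+\frac{d}{dt}(\mathcal R\dot\rho)$. The evolution contracts the trace norm, so $y$ and $\eta-\rho$ are $O(1/T)$. Now insert $\eta-\rho=-\mathcal R\dot\rho-\mathcal R\frac{d}{dt}(\eta-\rho)$ into (2.2). The first term gives (2.3), and the second is $O(1/T)$ after integration by parts.

### 2.3 Statistical Length and Relaxation Time

For Hermitian $Y$, let ${\rm osc}\,Y$ be its largest eigenvalue minus its smallest. Write $D(\eta\|\eta')={\rm Tr}[\eta(\ln\eta-\ln\eta')]$. For two states at trace distance $q=\frac12\|\eta-\eta'\|_1$ we have

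$$|{\rm Tr}[Y(\eta-\eta')]|\le q\,{\rm osc}\,Y,\qquad 2q^2\le D(\eta\|\eta').\tag{2.4}$$

The second relation is Pinsker's inequality.

Let $\mathcal GY=\rho^{1/2}Y\rho^{1/2}$, and put

$$X=\mathcal G^{-1}d\rho,\qquad d\ell={\rm osc}\,X.$$

This is the line element of Hilbert's projective metric [15]. For a Gibbs state with varying temperature it equals $|d\beta|\,{\rm osc}\,H$. Since ${\rm Tr}[\rho X]=0$, the extreme eigenvalues $x_\pm$ of $X$ satisfy

$$x_-\rho\le d\rho\le x_+\rho,\qquad x_-\le0\le x_+,\qquad x_+-x_-=d\ell.\tag{2.5}$$

The dual generator $\mathcal K^*=\mathcal G\mathcal K^\dagger\mathcal G^{-1}$ generates quantum channels that fix $\rho$ [16]. We define the relaxation time by

$$\tau=\sup_\eta\int_0^\infty dt\,\tfrac12\bigl\|e^{t\mathcal K^*}\eta-\rho\bigr\|_1,\tag{2.6}$$

where the supremum is over states. We also use the mixing time $t_{\rm mix}$, the least $t$ such that $\frac45\rho\le e^{t\mathcal K}\eta\le\frac65\rho$ for all states $\eta$. These are related by

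$$\tau\le\tfrac54\,t_{\rm mix}.\tag{2.7}$$

To see this, let $\mathcal EY=\rho\,{\rm Tr}\,Y$. The map $e^{t_{\rm mix}\mathcal K}-\frac45\mathcal E$ is positive, and hence so is its dual $e^{t_{\rm mix}\mathcal K^*}-\frac45\mathcal E$. The dual multiplies traces by $1/5$. Thus $e^{t_{\rm mix}\mathcal K^*}$ contracts the trace norm of traceless Hermitian operators by $1/5$, and a geometric series gives (2.7).

## 3 Results for Generic System

### 3.1 Dissipation Operator and Exact Form of the Vector Potential

For $r>0$, let

$$\Lambda_rY=\int_0^\infty dx\,(r+x)^{-1}Y(r+x)^{-1}$$

be the derivative of the logarithm at $r$. Our basic tool is that, under (A1), every $r>0$ satisfies the operator inequality

$$\Xi[r]:=-W-\mathcal K^\dagger\ln r+\Lambda_r(\breve{\mathcal K}r)\ \ge\ 0.\tag{3.1}$$

The last term vanishes for $r=\breve\rho$. We call $\Xi:=\Xi[\breve\rho]$ the *dissipation operator*. Since $\mathcal K\rho=0$,

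$$W=-\mathcal K^\dagger\ln\breve\rho-\Xi,\qquad \Xi\ge0,\qquad{\rm Tr}[\rho\,\Xi]=\Pi.\tag{3.2}$$

Substituting into (2.3) and using $\mathcal{KR}=-1$, we obtain at any bias

$$\boldsymbol A\cdot d\boldsymbol\alpha=-{\rm Tr}[\ln\breve\rho\;d\rho]+{\rm Tr}[\Xi\,\mathcal R\,d\rho].\tag{3.3}$$

The first term is the approximation found in Refs. [6, 7], and the second is its exact remainder. Positivity is what makes (3.3) useful: it lets the single number $\Pi$ control the whole operator $\Xi$.

For classical jump processes, (3.2) is the familiar positivity of the adiabatic entropy production [10, 17]. The quantum version in Ref. [18] requires the $L_j$ to be ladder operators of $\ln\rho$, which we do not assume. Related ideas appear in the classical variational principle of Shiraishi and Saito [19] and in the entropy difference lemma for unital channels of Gao, Junge, LaRacuente and Li [20].

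#### Derivation of Eq. (3.1)

The Hamiltonian contributes $-i[H,\ln r]+\Lambda_r(i[H,r])=0$, so only $\mathcal D$ matters. Let $r|a\rangle=r_a|a\rangle$ and $L^j_{ma}=\langle m|L_j|a\rangle$. Then

$$\langle a|(-W-\mathcal D^\dagger\ln r)|c\rangle=\sum_{j,m}\overline{L^j_{ma}}L^j_{mc}\Bigl(s_j-\ln r_m+\frac{\ln r_a+\ln r_c}2\Bigr).$$

By (A1), $\sum_jL_jrL_j^\dagger=\sum_je^{-s_j}L_j^\dagger rL_j$. Therefore

$$\langle a|\mathcal Dr|c\rangle=\sum_{j,m}\overline{L^j_{ma}}L^j_{mc}\Bigl(e^{-s_j}r_m-\frac{r_a+r_c}2\Bigr).$$

The map $\Lambda_r$ multiplies this element by $(\ln r_a-\ln r_c)/(r_a-r_c)$, with coinciding arguments understood by continuity. Setting $u^j_{ma}=e^{s_j}r_a/r_m$, we find

$$\langle a|\Xi[r]|c\rangle=\sum_{j,m}\overline{L^j_{ma}}L^j_{mc}\,k(u^j_{ma},u^j_{mc}),\tag{3.4}$$

where

$$k(u,v)=\frac{\ln u+\ln v}2+\frac{\ln u-\ln v}{u-v}\Bigl(1-\frac{u+v}2\Bigr)=\frac{(u-1)\ln v-(v-1)\ln u}{u-v}.$$

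The representation $\ln u=(u-1)\int_0^\infty dx\,[(1+x)(u+x)]^{-1}$ factorizes this kernel:

$$k(u,v)=\int_0^\infty\frac{dx}{1+x}\,\frac{u-1}{u+x}\,\frac{v-1}{v+x}.$$

Hence, for any vector $\psi$,

$$\langle\psi|\Xi[r]|\psi\rangle=\sum_{j,m}\int_0^\infty\frac{dx}{1+x}\,\Bigl|\sum_a\frac{u^j_{ma}-1}{u^j_{ma}+x}\,L^j_{ma}\psi_a\Bigr|^2\ge0 .$$

### 3.2 Clausius Relation at Arbitrary Bias

Under (A1) and (A2),

$$\bigl|\boldsymbol A\cdot d\boldsymbol\alpha+{\rm Tr}[\ln\breve\rho\;d\rho]\bigr|\le\Pi\,\tau\,d\ell.\tag{3.5}$$

In the commuting case $-{\rm Tr}[\ln\breve\rho\,d\rho]=dS(\rho)$, and integration gives (1.3). Optimality is shown in Sec. 4.1.

The right-hand side of (3.5) can grow faster than the volume, so for large systems a second bound is useful. Let $\|Y\|_\rho^2={\rm Tr}[Y^\dagger\mathcal GY]$. Let $\tau_2$ be the time integral of the corresponding operator norm of $e^{t\mathcal K^\dagger}$ on the subspace ${\rm Tr}[\rho Y]=0$. Then

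$$\bigl|\boldsymbol A\cdot d\boldsymbol\alpha+{\rm Tr}[\ln\breve\rho\;d\rho]\bigr|\le\tau_2\,\|\Xi-\Pi\|_\rho\,\|X\|_\rho .\tag{3.6}$$

For $n$ independent copies of a system, $\tau_2$ is unchanged and each norm grows as $\sqrt n$. The bound is then extensive.

#### Derivation of Eqs. (3.5) and (3.6)

If $\Pi=0$, then $\Xi=0$ by (3.2) and there is nothing to prove. Otherwise (3.2) shows that $\xi=\mathcal G\Xi/\Pi$ is a density matrix. Using $d\rho=\mathcal GX$ and ${\rm Tr}[\rho X]=0$, we have

$${\rm Tr}[\Xi\,e^{t\mathcal K}d\rho]={\rm Tr}\bigl[X\,\mathcal Ge^{t\mathcal K^\dagger}(\Xi-\Pi)\bigr]=\Pi\,{\rm Tr}\bigl[X(e^{t\mathcal K^*}\xi-\rho)\bigr].$$

The integral over $t$ is the remainder in (3.3). Applying (2.4) and (2.6) to the last expression gives (3.5). Applying the Cauchy–Schwarz inequality to the middle expression gives (3.6).

### 3.3 Time-Reversal Symmetric Systems with Coherence

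If $[H,\rho]\ne0$, the first term of (3.3) need not be a total differential. Suppose that there is an antiunitary $\theta$, independent of $\boldsymbol\alpha$, with

$$\theta H\theta^{-1}=H,\qquad \theta(\mathcal DY)\theta^{-1}=\mathcal D(\theta Y\theta^{-1}).$$

Conjugation by $\theta$ then exchanges $\mathcal K$ with $\breve{\mathcal K}$, and $\rho$ with $\breve\rho$. Define

$$S_*=2S(\bar\rho)-S(\rho),\qquad\bar\rho=\tfrac12(\rho+\breve\rho).$$

At any bias,

$$\bigl|\langle\sigma\rangle^{\rm ex}-\Delta S_*\bigr|\le\frac{13}4\int_C\Pi\,t_{\rm mix}\,d\ell .\tag{3.7}$$

The entropy $S_*$ agrees with $S_{\rm sym}=S(\rho)+\frac12D(\rho\|\breve\rho)$ through second order in $\rho-\breve\rho$. Thus (3.7) is a nonperturbative form of the Saito–Tasaki relation [4] for master equations.

The proof uses the fact that dissipation limits the time asymmetry of the NESS:

$$D(\rho\|\breve\rho)\le2\,\Pi\,t_{\rm mix}.\tag{3.8}$$

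#### Derivation of Eq. (3.8)

The two steps below adapt a strategy of Ref. [20]. Let $r_t=e^{t\breve{\mathcal K}}\rho>0$. By (3.1),

$$\frac d{dt}\ln r_t=\Xi[r_t]+W+\mathcal K^\dagger\ln r_t .$$

Averaging in $\rho$ gives $\frac d{dt}{\rm Tr}[\rho\ln r_t]\ge-\Pi$. Hence $D(\rho\|r_t)\le\Pi t$.

Now take $t=t_{\rm mix}$, which by symmetry is also the mixing time of $\breve{\mathcal K}$. Write $\rho-\breve\rho=q(\eta_+-\eta_-)$, where $\eta_\pm$ are states and $q\le1$ is the trace distance. The definition of $t_{\rm mix}$ gives

$$(1-\tfrac25q)\breve\rho\le r_t\le(1+\tfrac25q)\breve\rho .$$

Put $Z=\ln r_t-\ln\breve\rho$. Operator monotonicity of the logarithm, followed by convexity in $q$, yields

$${\rm osc}\,Z\le\ln\frac{1+2q/5}{1-2q/5}\le q\ln\frac73\le q .$$

Since ${\rm Tr}[\breve\rho Z]=-D(\breve\rho\|r_t)\le0$, (2.4) gives

$$D(\rho\|\breve\rho)-D(\rho\|r_t)={\rm Tr}[\rho Z]\le{\rm Tr}[(\rho-\breve\rho)Z]\le q^2\le\tfrac12D(\rho\|\breve\rho).$$

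Together with the first step, this proves (3.8).

#### Derivation of Eq. (3.7)

The operator $Y=2\ln\bar\rho-\ln\rho-\ln\breve\rho$ is positive semidefinite, by operator concavity of the logarithm. The symmetry gives $S(\breve\rho)=S(\rho)$ and ${\rm Tr}[\ln\breve\rho\,d\rho]={\rm Tr}[\ln\rho\,d\breve\rho]$. Expanding ${\rm Tr}[Yd\bar\rho]$ therefore yields

$$-{\rm Tr}[\ln\breve\rho\;d\rho]=dS_*+{\rm Tr}[Y\,d\bar\rho].$$

Averaging (2.5) with its time reverse gives $x_-\bar\rho\le d\bar\rho\le x_+\bar\rho$. Thus $|{\rm Tr}[Yd\bar\rho]|\le{\rm Tr}[Y\bar\rho]\,d\ell$. By convexity and symmetry,

$${\rm Tr}[Y\bar\rho]=D(\bar\rho\|\rho)+D(\bar\rho\|\breve\rho)\le\tfrac12D(\breve\rho\|\rho)+\tfrac12D(\rho\|\breve\rho)=D(\rho\|\breve\rho).$$

Combining this with (3.8), (3.5) and (2.7) gives (3.7), with constant $2+\frac54$.

### 3.4 Operations at Arbitrary Speed

We return to the commuting case. The nonadiabatic entropy production rate

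$$\Sigma(\eta)=-{\rm Tr}[(\mathcal K\eta)(\ln\eta-\ln\rho)]$$

is nonnegative [21]. Let $\lambda(\boldsymbol\alpha)$ be the modified logarithmic Sobolev constant, that is, the largest number with $\Sigma(\eta)\ge\lambda D(\eta\|\rho)$ for all states $\eta>0$.

Assume that only multiples of the identity commute with all the $L_j$. Then $\inf_C\lambda>0$, and at every speed

$$\Bigl|\langle\sigma\rangle_T^{\rm ex}-\bigl[S(\eta(T))-S(\eta(0))\bigr]+\int_0^Tdt\,\Sigma(\eta)\Bigr|\le\frac{\ell(C)}2\,\sup_C\frac{\|\Xi\|}{\lambda},\tag{3.9}$$

where $\ell(C)=\int_Cd\ell$. By (3.2), $\|\Xi\|\le\Pi/\rho_{\min}$, where $\rho_{\min}$ is the smallest eigenvalue of $\rho$.

Dropping the nonnegative integral gives an extended Clausius inequality. Its error is explicit, is $O(\epsilon^2\delta)$ near equilibrium, and depends only on the path.

#### Derivation of Eq. (3.9)

The state $\eta(t)$ stays positive definite, because it dominates its no-jump part. By (3.2) with $\breve\rho=\rho$,

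$${\rm Tr}[W(\eta-\rho)]=\frac{d}{dt}S(\eta)-\Sigma(\eta)-{\rm Tr}[\Xi(\eta-\rho)].$$

The last term is at most $\|\Xi\|q$ in modulus, where $q=\frac12\|\eta-\rho\|_1$. It therefore suffices to show $\int\lambda q\,dt\le\ell(C)/2$.

The map $\Lambda_\rho$ is positive and $\Lambda_\rho\rho=1$, so (2.5) gives ${\rm osc}(\Lambda_\rho\dot\rho)\le\dot\ell$. With $D=D(\eta\|\rho)$, (2.4) then yields

$$\dot D=-\Sigma(\eta)-{\rm Tr}[(\eta-\rho)\Lambda_\rho\dot\rho]\le-\lambda D+\dot\ell\sqrt{D/2}.$$

Divide by $\sqrt{D+\kappa}$, integrate from $D(0)=0$, and let $\kappa\downarrow0$. This gives $\int\lambda\sqrt D\,dt\le\ell(C)/\sqrt2$. The claim follows from $q\le\sqrt{D/2}$.

It remains to show $\inf_C\lambda>0$. We do this by making Spohn's convexity [21] strict. From (3.1), $\Sigma(\eta)={\rm Tr}(\eta\,\Xi[\eta])-{\rm Tr}(\eta\,\Xi)$, and the second term is linear in $\eta$. For the first term, use (3.4) and Taylor's formula,

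$$x\,k(x/y,x/y)=x\ln\frac xy-x+y=\int_0^1du\,\frac{(1-u)(x-y)^2}{ux+(1-u)y}.$$

In terms of the Hilbert–Schmidt product, this gives

$${\rm Tr}(\eta\,\Xi[\eta])=\sum_j\int_0^1du\,(1-u)\,\langle v_j,\mathcal Q_{ju}^{-1}v_j\rangle ,$$

where $v_j=L_j\eta-e^{-s_j}\eta L_j$ and $\mathcal Q_{ju}Z=uZ\eta+(1-u)e^{-s_j}\eta Z$.

Both $v_j$ and $\mathcal Q_{ju}>0$ are linear in $\eta$. Let a prime denote the derivative along a traceless Hermitian $Y$. Then

$$\langle v,\mathcal Q^{-1}v\rangle''=2\langle w,\mathcal Q^{-1}w\rangle\ge0,\qquad w=v'-\mathcal Q'\mathcal Q^{-1}v .$$

If $\Sigma''=0$, then $w$ vanishes for all $j$ and $u$. At $u=0$ this reads $L_jY=Y\eta^{-1}L_j\eta$. So $Y\eta^{-1}$ commutes with every $L_j$, which forces $Y\propto\eta$ and hence $Y=0$.

Thus $\Sigma$ is convex with a positive definite Hessian, and its minimum is $\Sigma(\rho)=0$. The set of states is bounded, so $\Sigma(\eta)\ge c\|\eta-\rho\|_2^2$. By continuity, $c>0$ can be chosen uniformly on the compact path $C$. The standard bound $D(\eta\|\rho)\le{\rm Tr}[(\eta-\rho)^2\rho^{-1}]$ now gives $\lambda\ge c\,\rho_{\min}$.

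### 3.5 Absence of a Scalar Potential

We now show that the remainder cannot be absorbed into a redefined entropy.

Suppose that $H$ conserves a particle number $N_{\rm S}$, with a unique vacuum $|0\rangle$. Two reservoirs $b={\rm L,R}$, with fugacities $z_b=e^{\beta_b\mu_b}$, act through the jumps

$$\sqrt{1-f_{bk}}\,B_{bk},\qquad\sqrt{f_{bk}}\,B_{bk}^\dagger,\qquad f_{bk}=\frac{z_b}{z_b+e^{\beta_b\omega_{bk}}}.$$

Each $B_{bk}$ removes one particle, and any other jumps conserve $N_{\rm S}$. The generator depends on $z=(z_{\rm L},z_{\rm R})$ only through the $f_{bk}$, and (A2) holds for $z_{\rm L},z_{\rm R}>0$. Interactions and system size are arbitrary.

Let $\mathcal K_0$ be the generator at $z=0$, and set

$$E_b=\sum_kB_{bk}^\dagger B_{bk},\qquad Y_c=\sum_ke^{-\beta_c\omega_{ck}}B_{ck}^\dagger|0\rangle\langle0|B_{ck},\qquad m_{bc}=\int_0^\infty dt\;t\,{\rm Tr}[E_be^{t\mathcal K_0}Y_c].$$

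The trace is nonnegative. It is proportional to the rate at which a particle injected by $c$ exits into $b$ after a time $t$. We assume:

(i) Under $\mathcal K_0$ every state relaxes to the vacuum.

(ii) A particle can cross the system, that is, $m_{\rm LR}+m_{\rm RL}>0$.

Let $A_b$ be the component of $\boldsymbol A$ along $z_b$, and let $F=\partial_{z_{\rm L}}A_{\rm R}-\partial_{z_{\rm R}}A_{\rm L}$ be the curvature. Then, for every $\kappa>0$,

$$\lim_{\zeta\downarrow0}\zeta\,F(\kappa\zeta,\zeta)=m_{\rm RL}-\frac{m_{\rm LR}}\kappa .\tag{3.10}$$

Moreover, $F\neq0$ on an open dense set of full measure. Hence *no scalar potential exists on any open region of the $(\mu_{\rm L},\mu_{\rm R})$ plane*, at any temperatures.

#### Derivation of Eq. (3.10)

On traceless operators, $\mathcal K$ is invertible in the open quadrant by (A2) and at $z=0$ by (i). So $\rho$ and $\mathcal R=-\mathcal K^{-1}$ are real analytic in the quadrant and near the origin.

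A removal jump has $s=\beta_b\omega_{bk}-\ln z_b$. Therefore $W=W_0-\sum_bI_b\ln z_b$, where $W_0$ is analytic and

$$I_b=\sum_k\bigl[f_{bk}B_{bk}B_{bk}^\dagger-(1-f_{bk})B_{bk}^\dagger B_{bk}\bigr].$$

By (2.3), $A_c=-\sum_bM_{bc}\ln z_b$ plus an analytic function, where $M_{bc}=-{\rm Tr}[I_b\mathcal R\,\partial_{z_c}\rho]$ is analytic. Near the origin it follows that

$$F=\frac{M_{\rm RL}}{z_{\rm R}}-\frac{M_{\rm LR}}{z_{\rm L}}+O\bigl(|\ln z_{\rm L}|+|\ln z_{\rm R}|\bigr).$$

At $z=0$ we have $I_b=-E_b$ and

$$\partial_{z_c}\rho=\mathcal R(\partial_{z_c}\mathcal K)|0\rangle\langle0|=\mathcal R\bigl(Y_c-|0\rangle\langle0|\,{\rm Tr}\,Y_c\bigr).$$

Since $\mathcal R^2=\int_0^\infty dt\,t\,e^{t\mathcal K_0}$ and $E_b|0\rangle=0$, we get $M_{bc}(0)=m_{bc}$. This proves (3.10).

By (ii), the limit is nonzero for some $\kappa$. So the analytic function $F$ is not identically zero, and its zero set is closed and has measure zero.

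## 4 Example: Spinless Electrons in Quantum Dots

In Secs. 4.1 and 4.3 the reservoirs exchange electrons at a single energy $\varepsilon$. There we write $a_b=\beta_b(\varepsilon-\mu_b)$ and $f_b=1/(1+e^{a_b})$.

### 4.1 Single Dot: Optimality of the Bound

Take $H=\varepsilon n$ with $n=d^\dagger d$. Couple the dot to each reservoir at rate $\Gamma/2$, and add the dephasing jump $\sqrt\Gamma\,n$. Then $\mathcal DY=\Gamma(\rho\,{\rm Tr}\,Y-Y)$, and the steady occupation is $p=(f_{\rm L}+f_{\rm R})/2$. For $p<1/2$ the definitions give

$$\boldsymbol A\cdot d\boldsymbol\alpha=\frac{a_{\rm L}+a_{\rm R}}2\,dp,\qquad\Pi=\frac\Gamma4(a_{\rm L}-a_{\rm R})(f_{\rm R}-f_{\rm L}),\qquad\tau=\frac{1-p}\Gamma,\qquad d\ell=\frac{|dp|}{p(1-p)}.$$

Fix $0<p_1<p_2<1/2$ and consider the following cycle.

1. Start in equilibrium at $p_1$, and raise $a_{\rm L}$ to a large value $a$ at constant $p$.
2. Raise $p$ to $p_2$ by changing $f_{\rm R}$.
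3. Return to equilibrium at constant $p$.
4. Return to $p_1$ through equilibrium states.

Steps 1 and 3 contribute to neither side of (1.3). In step 4, $\Pi=0$ and the excess entropy production is independent of $a$. In step 2, $a_{\rm R}$ stays bounded and $\Pi\tau\,d\ell=\frac12(a-a_{\rm R})(1-f_{\rm L}/p)\,dp$. As $a\to\infty$,

$$\oint\boldsymbol A\cdot d\boldsymbol\alpha=\frac a2(p_2-p_1)+O(1),\qquad\oint\Pi\,\tau\,d\ell=\frac a2(p_2-p_1)+O(1).$$

The ratio tends to 1. Every state function returns to its initial value over a cycle, so the constant in (1.3) cannot be reduced for any choice of entropy.

### 4.2 Interacting Chain within the RWA

The chain studied in Ref. [6] has

$$H=\sum_{i=1}^N\varepsilon_in_i+\sum_{i=1}^{N-1}\Bigl[J_i(d_i^\dagger d_{i+1}+{\rm h.c.})+Un_in_{i+1}\Bigr],\qquad J_i\ne0.\tag{4.1}$$

The removal operators are $\sqrt\Gamma\,d_1(\omega)$ and $\sqrt\Gamma\,d_N(\omega)$, where $d_i(\omega)$ is the part of $d_i$ that lowers the energy by $\omega$. We check the hypotheses of Secs. 3.4 and 3.5 using

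$$[d_i,H]=\bigl[\varepsilon_i+U(n_{i-1}+n_{i+1})\bigr]d_i+J_{i-1}d_{i-1}+J_id_{i+1},\tag{4.2}$$

in which terms outside the chain are omitted.

*Irreducibility.* The $*$-algebra generated by the jumps contains $d_1$ and is closed under $[\,\cdot\,,H]$. For $Z=[d_i,H]$,

$$n_iZn_i+(1-n_i)Z(1-n_i)=J_{i-1}d_{i-1}+J_id_{i+1}.$$

By induction the algebra contains every $d_i$, so its commutant is trivial.

*Condition (i).* The kernel of $E_{\rm L}$ is invariant under $H$ and annihilated by $d_1$. By (4.2) and induction it is annihilated by every $d_i$, so it is spanned by $|0\rangle$. Hence $E_{\rm L}\ge cN_{\rm S}$ for some $c>0$. At $z=0$ we have $\frac d{dt}\langle N_{\rm S}\rangle=-\langle E_{\rm L}+E_{\rm R}\rangle$, so the chain empties.

*Condition (ii).* The one-particle Hamiltonian is tridiagonal with nonzero hopping. Its spectrum is simple, and its eigenvectors $\phi_\omega$ vanish at neither end. Thus

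$${\rm Tr}[E_{\rm L}Y_{\rm R}]=\Gamma^2\sum_\omega e^{-\beta_{\rm R}\omega}|\phi_\omega(1)|^2|\phi_\omega(N)|^2>0,$$

and $m_{\rm LR}>0$.

Therefore, for every $N$, $U$, $\varepsilon_i$ and nonzero $J_i$, no potential exists when both chemical potentials are varied. This is consistent with the potential found in Ref. [6] for $U=0$, where only one reservoir is operated.

### 4.3 Analysis without RWA

Consider noninteracting dots with one-particle Hamiltonian $h$ and dephasing jumps $\sqrt\gamma\,n_i$. Reservoir $b$ acts on one orbital $c_b$, with one-particle projector $P_b$, through $\sqrt{\Gamma(1-f_b)}\,c_b$ and $\sqrt{\Gamma f_b}\,c_b^\dagger$. This local master equation is the usual model when the level splittings are small compared with the temperatures.

The matrix $G_{ij}={\rm Tr}[\eta\,d_j^\dagger d_i]$ obeys $\dot G=-\mathcal TG+\Gamma\sum_bf_bP_b$, where

$$\mathcal TG=i[h,G]+\frac\Gamma2\{P_{\rm L}+P_{\rm R},G\}+\gamma\,(G-{\rm diag}\,G).$$

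Let $V_b=\Gamma\mathcal T^{-1}P_b$, and let $\breve V_b$ be the same matrix with $h\to-h$. Then $V_{\rm L}+V_{\rm R}=\breve V_{\rm L}+\breve V_{\rm R}=1$, and the steady solution is $\sum_bf_bV_b$.

The entropy flux is $\Gamma\sum_ba_b(f_b-{\rm Tr}[P_bG])$. Since $\mathcal T^\dagger$ is $\mathcal T$ with $h\to-h$, (2.3) gives

$$\boldsymbol A\cdot d\boldsymbol\alpha=\sum_{b,c}a_b\,C_{bc}\,df_c,\qquad C_{bc}={\rm Tr}[\breve V_bV_c].$$

The curvature in the $(a_{\rm L},a_{\rm R})$ plane is therefore exactly

$$\mathcal F=f_{\rm L}(1-f_{\rm L})\,C_{\rm RL}-f_{\rm R}(1-f_{\rm R})\,C_{\rm LR}.\tag{4.3}$$

#### Macroscopic Diffusive Chain

Take (4.1) with $U=0$, $\varepsilon_i=\varepsilon$ and $J_i=J$. Let $\gamma>0$, $c_{\rm L}=d_1$ and $c_{\rm R}=d_N$. Assumption (A2) follows from (4.2) as before. The steady correlations were found by Žnidarič [22].

Substitution into $\mathcal TV_{\rm L}=\Gamma P_{\rm L}$ confirms that $V_{\rm L}$ is Hermitian and tridiagonal, with all superdiagonal entries equal to $ig/(2J)$. Its diagonal entries $u_m$ satisfy

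$$u_1=1-\frac g\Gamma,\qquad u_N=\frac g\Gamma,\qquad u_m-u_{m+1}=\frac g{2J^2}\Bigl[\gamma+\frac\Gamma2(\delta_{m,1}+\delta_{m,N-1})\Bigr],$$

where

$$\frac1g=\frac2\Gamma+\frac{\Gamma+(N-1)\gamma}{2J^2}.$$

The current $g(f_{\rm L}-f_{\rm R})$ decays as $1/N$, so transport is diffusive. The profile is $u_m=1-m/N+O(1/N)$.

Since $h$ is real, $\breve V_b$ is the complex conjugate of $V_b$. Hence

$$C_{\rm LR}=C_{\rm RL}=\sum_mu_m(1-u_m)+\frac{(N-1)g^2}{2J^2}=\frac N6+O(1),$$

and (4.3) gives, uniformly in the reservoir parameters,

$$\lim_{N\to\infty}\frac{\mathcal F}N=\frac16\,(f_{\rm L}-f_{\rm R})(1-f_{\rm L}-f_{\rm R}).\tag{4.4}$$

By Stokes' theorem, there are fixed cycles whose excess entropy production is proportional to $N$, the order of the entropy itself. So no scalar potential exists even up to $o(N)$ corrections. Restricting to macroscopic systems, as suggested in Ref. [6], does not by itself yield one.

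#### Double Dot with Magnetic Flux

Take $N=2$, $\gamma=0$ and $\Gamma=1$. In terms of Pauli matrices, let

$$h=\varepsilon+\tfrac\Omega2\sigma_z,\qquad P_{\rm L}=\tfrac12(1+\sigma_x),\qquad P_{\rm R}=\tfrac12(1+\sigma_y).$$

This describes two dots enclosing an Aharonov–Bohm phase $\pi/2$. The two orbitals span the one-particle space, so (A2) holds. With $V_{\rm L}=\frac12(v_0+\boldsymbol v\cdot\boldsymbol\sigma)$, the equation $\mathcal TV_{\rm L}=P_{\rm L}$ gives $v_z=0$ and

$$v_0+\frac{v_x+v_y}2=1,\qquad v_x+\frac{v_0}2+\Omega v_y=1,\qquad v_y+\frac{v_0}2-\Omega v_x=0 .$$

Thus ${\rm Tr}\,V_{\rm L}=v_0=1-\Omega/(1+2\Omega^2)$. Since $C_{\rm LR}-C_{\rm RL}={\rm Tr}\,\breve V_{\rm L}-{\rm Tr}\,V_{\rm L}$, the curvature at equilibrium, $f_{\rm L}=f_{\rm R}=f$, is

$$\mathcal F=-f(1-f)\,\frac{2\Omega}{1+2\Omega^2}.$$

For $\Omega\neq0$, a loop of radius $\epsilon$ around this point has excess entropy production of order $\epsilon^2$, whereas $\oint\Pi\,t_{\rm mix}\,d\ell=O(\epsilon^3)$. So without time-reversal symmetry, (3.7) can fail for every entropy and every constant. This is a closed-form instance of the failure described in Ref. [8]. Equations (3.3) and (3.5) remain valid here.

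## 5 Summary and Discussions

We have split the vector potential of the excess entropy production exactly into its known near-equilibrium form and a remainder generated by a positive dissipation operator. In the commuting case this gives the Clausius relation (1.3) at any bias, with an optimal constant. Explicit bounds also hold for time-reversal symmetric systems with coherence, Eq. (3.7), and at arbitrary speed, Eq. (3.9).

The remainder is unavoidable. No exact potential exists for any conductor satisfying the conditions of Sec. 3.5, and in a diffusive chain the path dependence is extensive.

Our proofs concern finite-dimensional generators of the form (2.1). They do not directly cover the Redfield equation or strong coupling. We do not claim that the constants in (3.7)–(3.9) are optimal. Two natural next problems are to prove that (3.6) is extensive for interacting systems with local dynamics, and to find a finite-speed inequality outside the commuting case.
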